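# Self-dual regular algebraic cusp forms of conductor 2 up to motivic weight 22

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lachaussée classified the algebraic cuspidal automorphic representations of the linear groups over $\mathbb Q$ of conductor 2 up to motivic weight 17, and the self-dual ones up to weight 19. He conjectured a list of the self-dual regular ones of weight 21. We prove this conjecture: up to weight 22 there are exactly 60 self-dual regular representations, all of dimension at most 8. The proof has two ingredients. The first is a multiplicity formula for odd unimodular lattices, valid in every odd rank and for non-tempered parameters. The second is a sum rule, derived from skew Howe duality, which treats all weights at once.

## Introduction

### Local statements

Let $m=2n+1\ge3$, let $\mathrm I_m=\mathbb Z^m$ be the standard lattice, and put
$$G=\mathrm{SO}(\mathrm I_m\otimes\mathbb Q),\qquad J=\mathrm{SO}(\mathrm I_m\otimes\mathbb Z_2),\qquad e=(-1)^{n(n+1)/2}.$$
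The group $G$ is compact over $\mathbb R$ and split at odd primes. It is split over $\mathbb Q_2$ exactly when $e=1$.

Let $\nu$ be the spinor norm, normalised by $\nu(s_v)=v\cdot v$, and put $\theta=(-1)^{\mathrm{val}_2\circ\nu}$. Write $\theta_+=1$ and $\theta_-=\theta$. For $\kappa=\pm$, let $f_\kappa$ be the idempotent attached to $(J,\theta_\kappa)$.

When $e=1$, the thesis [La] determines the tempered representations on which $f_\kappa$ is non-zero. Cheng [Ch] has since studied generic representations at all levels. Two difficulties raised in [La, §10.5] lie outside these results: non-tempered packets, and the case $e=-1$. In that case Ishimoto's multiplicity formula [Is] covers only generic parameters. We avoid both difficulties by working with stable characters.

Let $\psi$ be the component at 2 of an Arthur parameter of a split odd orthogonal group. Write $S_\psi$ for its stable character and $\varphi_\psi$ for its Langlands parameter. The conductor and root number of $\psi$ are those of $\varphi_\psi$. Put $u(\psi)=1$ if $\psi$ is unramified, and $u(\psi)=0$ otherwise.

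**Theorem A.** *There are numbers $s_\pm(\psi)$ with the following property. Let $H=\mathrm{SO}_{2a+1}\times\mathrm{SO}_{2b+1}$ be an endoscopic group of $G$, let $\psi'\times\psi''$ be a parameter of $H$, and put $\epsilon=e\kappa$. Then*
$$e\,(S_{\psi'}\otimes S_{\psi''})(f_\kappa^H)=\tfrac{1+e}2\,u(\psi')u(\psi'')+s_\epsilon(\psi')u(\psi'')+e\,u(\psi')s_\epsilon(\psi'').\tag{1}$$

1. *If $\psi$ is ramified, then $s_\epsilon(\psi)=1$ when $\psi$ has conductor 2 and root number $\epsilon$, and $s_\epsilon(\psi)=0$ otherwise.*
2. *Let $\psi=\rho\oplus\rho^\vee\oplus[d]$, with $\rho$ unramified and $d\ge0$ even. Then $s_+(\psi)=0$, and $s_-(\psi)$ is $-1$ if $d>0$ and $0$ if $d=0$.*

### Global statements

A *representation* now means an algebraic cuspidal automorphic representation of some $\mathrm{GL}_N$ over $\mathbb Q$, centred as in [La]. It is *regular* if its weights are distinct.

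The main global theorem of [La] lists the 10 representations of conductor 2 and motivic weight $\le17$. The list is extended there to the 20 self-dual ones of weight $\le19$. The following result proves the conjecture stated next in the introduction of [La].

**Theorem B.** *There are exactly 60 self-dual regular representations of conductor 2 and motivic weight $\le22$:*

- *10 for $\mathrm{GL}_2$, 22 for $\mathrm{GL}_4$, 16 for $\mathrm{GL}_6$ and 12 for $\mathrm{GL}_8$;*
- *none for any other $\mathrm{GL}_N$.*

*Their weights and their local signs at 2 are given in the Annex.*

From [La] we use the existence, with their signs, of 54 of them. These are the 20 of weight $\le19$, and the 34 of weight 21 whose weights differ pairwise by more than 1 [La, §10.5 and Annexe A.3]. We prove that the other six exist and that the list is complete. We do not remove the hypotheses of self-duality and regularity.

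Let $W$ be a set of $n$ positive odd integers. Let $U_W$ be the irreducible representation of $G(\mathbb R)$ with infinitesimal character $\{\pm a/2: a\in W\}$. Let $\mathcal S_W^\kappa$ be the space of automorphic forms of weight $U_W$ that are fixed by $\mathrm{SO}(\mathrm I_m\otimes\mathbb Z_p)$ for odd $p$ and have type $\theta_\kappa$ under $J$.

**Theorem C.** *For all $m$, $W$ and $\kappa$, the dimension of $\mathcal S_W^\kappa$ is the number of $\kappa$-admissible Arthur parameters of weight $W$, in the sense of Definition 3.1.*

For $m=5$ this gives the list of parameters predicted in [La, §10.5]. That rank is also studied, through $\mathrm{GSp}_4$, in [DPRT].

Part I proves Theorem A. In Part II, §3 proves Theorem C and §4 gives the sum rule. The explicit formula excludes $N\ge14$ in §5, and §6 completes the proof of Theorem B.

Matching parameters with lattice counts is the method of [CR] and [CL]. Invariants in the exterior algebra of a lattice were used by Chenevier and Taïbi for the Leech lattice [CT]. As in [La], everything rests on Arthur's classification [Ar]; see [AGIKMS] for the statements that it assumes.

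# Part I. Local study

## 1. Tempered representations

Let $U_2$ be the standard representation of the factor $\mathrm{SU}(2)$ of the Weil–Deligne group. A symplectic Langlands parameter of conductor 2 has the form $\rho\oplus\rho^\vee\oplus\alpha U_2$, with $\rho$ and $\alpha$ unramified and $\alpha^2=1$. Its root number is $-\alpha(2)$ [La, §§5.5–5.6].

For a symplectic Langlands parameter $\varphi$, put $s_\epsilon(\varphi)=1$ if $\varphi$ has conductor 2 and root number $\epsilon$, and $s_\epsilon(\varphi)=0$ otherwise.

**Lemma 1.1.** *If $\varphi$ is a tempered parameter of $G(\mathbb Q_2)$, then*
$$\sum_{\pi\in\Pi_\varphi}\operatorname{tr}\pi(f_\kappa)=\tfrac{1+e}2\,u(\varphi)+s_{e\kappa}(\varphi).$$

*Proof.* For $e=1$, the group $J$ is the epiparamodular group of [La], and this is the last corollary of [La, §5.6].

Let $e=-1$ (compare [PW, Prop. 2.4.1]). Twisting by $\theta$ changes both $\kappa$ and $\alpha(2)$, so we may take $\kappa=+$.

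The group $J$ is also the stabiliser of the even sublattice of $\mathrm I_m\otimes\mathbb Z_2$, whose structure [La, §8.3.3] shows that it is a maximal lattice. Hence $G(\mathbb Q_2)=PJ$ for every standard parabolic subgroup $P$ [Sa]. Moreover $J$ meets the Levi factor in $\prod\mathrm{GL}_{n_i}(\mathbb Z_2)\times J'$, where $J'$ is the analogous subgroup of a non-split $\mathrm{SO}_{2n'+1}$.

A tempered representation with a $J$-fixed vector therefore embeds in a representation induced from spherical discrete series. The factors on the linear groups must be unramified characters of $\mathrm{GL}_1$.

Suppose that $n'>1$. The affine Dynkin diagram of the last factor has parameters $(4,2,\dots,2)$. The group $J'$ contains the node of parameter 4, since its reductive quotient is $\mathrm O^-_{2n'}(\mathbb F_2)$. This is Macdonald's standard case, in which the spherical Plancherel measure has no atoms [Ma, Thm 5.1.2]. So there is no spherical discrete series, a contradiction.

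Thus $n'=1$, and the last factor is the trivial representation of the anisotropic $\mathrm{SO}_3$, whose parameter is $U_2$. Conversely, each such induced representation has exactly one line of $J$-fixed vectors. Its constituents form the packet of $\rho\oplus\rho^\vee\oplus U_2$. ∎

## 2. Stable characters: proof of Theorem A

**Tempered parameters.** Let $\varphi',\varphi''$ be tempered, and let $x$ act by $1$ on $\varphi'$ and by $-1$ on $\varphi''$. By the endoscopic character identities ([Ar, Thm 2.2.1] and [Is]), the left side of (1) equals
$$\sum_{\pi\in\Pi_{\varphi'\oplus\varphi''}}\langle x,\pi\rangle\operatorname{tr}\pi(f_\kappa).$$
For the packets that contribute in Lemma 1.1, the component group is trivial or is generated by $-1$ on $\alpha U_2$. Also $\langle-1,\pi\rangle=e$. So $\langle x,\pi\rangle=e$ if $\alpha U_2$ lies in $\varphi''$, and $\langle x,\pi\rangle=1$ otherwise. This proves (1) for tempered parameters.

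**Standard characters.** For an arbitrary Langlands parameter $\varphi$, let $S_\varphi$ be the stable standard character. It is induced from a tempered stable character of a Levi subgroup, twisted by an unramified character. The left side of (1) is a regular function of the twist, and the right side does not depend on it. The two agree for unitary twists, so (1) holds for all standard characters.

**Arthur parameters.** The character $S_\psi$ transfers to the twisted character of the irreducible representation of $\mathrm{GL}_N$ with parameter $\varphi_\psi$. Expanding the latter in twisted standard characters gives [Ar, §2.2]
$$S_\psi=S_{\varphi_\psi}+\sum_\varphi c_\varphi S_\varphi .$$
Here each $\varphi$ is strictly above $\varphi_\psi$ in Zelevinsky's order [Ze]: the monodromy operator of $\varphi_\psi$ lies in the boundary of the orbit of that of $\varphi$. Extend $u$ and $s_\epsilon$ linearly. Then (1) holds for $\psi',\psi''$, and it remains to compute the values.

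The conductor does not decrease along this order. It increases strictly when the monodromy has rank 0 or 1, because an operator of rank $\le1$ cannot lie in the boundary of an orbit of the same rank. Hence $u$ takes the announced value, and assertion 1 follows.

In assertion 2, $S_\psi$ is the character induced from unramified characters of linear groups and the trivial representation of $\mathrm{SO}_{d+1}$. Apply (1) to the split group of which $\psi$ is a parameter, with $\psi''=0$. This gives $S_\psi(f_\epsilon)=1+s_\epsilon(\psi)$.

By the Iwasawa decomposition [La, §§3.6–3.7], $S_\psi(f_\epsilon)$ is the dimension of the $\theta_\epsilon$-vectors in the trivial representation of $\mathrm{SO}_{d+1}$. This dimension is 0 if $\epsilon=-$ and $d>0$, and 1 otherwise. ∎

# Part II. Global study

## 3. Arthur's theory for odd unimodular lattices

Let $\psi=\bigoplus_{i\in I}\pi_i[d_i]$ be a symplectic Arthur parameter of dimension $2n$. It has *weight* $W$ if its infinitesimal character is that of $U_W$. Its constituents then partition $W$ into sets $W_i$. For $a\in W$, put $r(a)=\#\{b\in W:b\le a\}$. Define
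$$\delta_i=\prod_{a\in W_i}(-1)^{r(a)}\ \prod_{j\ne i}\varepsilon(\pi_i\times\pi_j)^{\min(d_i,d_j)}.$$
At most one $\pi_i$ has odd dimension, because such a constituent forces $1\in W_i$.

**Definition 3.1.** The parameter $\psi$ is *$\kappa$-admissible* in the following three cases.

- **(a)** One constituent $\pi_1$ has conductor 2 and $d_1=1$, and the others have conductor 1. Moreover $\kappa=e\,\varepsilon_2(\pi_1)$, and $\delta_i=1$ for $i\ne1$.
- **(b)** All the $\pi_i$ have conductor 1 and even dimension, and all the $\delta_i$ equal 1. Either $\kappa$ is allowed.
- **(c)** All the $\pi_i$ have conductor 1, and one of them, $\pi_0$, has odd dimension. Moreover $\kappa=+$, and $\delta_i=1$ for $i\ne0$.

*Proof of Theorem C.* Let $f=\otimes f_v$ be the projector on $\mathcal S_W^\kappa$. An element $x\in\{\pm1\}^I$ splits $\psi$ as $\psi^+\oplus\psi^-$ and defines an endoscopic group $H_x$. Put $s_\psi=((-1)^{d_i-1})_i$, and let $\varepsilon_\psi$ be Arthur's sign character. The stabilised trace formula and the stable multiplicity formula give
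$$\dim\mathcal S_W^\kappa=\sum_\psi2^{-|I|}\sum_x\varepsilon_\psi(xs_\psi)\prod_v(S_{\psi^+_v}\otimes S_{\psi^-_v})(f_v^{H_x}),$$
where $\psi$ runs over the parameters of weight $W$. See [Ar, Thm 4.1.2, Lemma 4.4.1], [Is, §5.1] and the proof of [Ta, Thm 4.0.1]. This identity involves no non-tempered packet of $G(\mathbb Q_2)$.

The local factors are as follows.

- At an odd prime, the fundamental lemma gives 1 if $\psi_p$ is unramified, and 0 otherwise.
- At infinity the factor is $e\,\chi(xs_\psi)$, where $\chi(x)=\prod_i\prod_{a\in W_i}x_i^{r(a)}$. This is the Adams–Johnson identity for the compact form ([AMR], [Ta, §3.2]); $\chi$ is the restriction of $\rho^\vee=(n,\dots,1)$.
- At 2 the factor is $e\,t(x)$, where $t(x)$ is the right side of (1) for $\psi_2^+,\psi_2^-$.

Put $\delta=\varepsilon_\psi\chi$. Then $\delta(x)=\prod_{x_i=-1}\delta_i$ and $\delta(-1)=e$. The contribution of $\psi$ is the mean of $\delta(xs_\psi)t(x)$ over $x$. By Theorem A it vanishes unless $\prod N(\pi_i)^{d_i}\le2$.

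Suppose that this product is 2. Then $t=0$ unless $\kappa=e\,\varepsilon_2(\pi_1)$. In that case $t(x)=1$ if $e=1$, and $t(x)=x_1$ if $e=-1$. So $t$ is a character with $t(s_\psi)=1$. The mean is 1 if $\delta=t$ and 0 otherwise, which is case (a).

Suppose that the product is 1. Each $\pi_i$ is self-dual with trivial central character. Its parameter at 2 is therefore $\rho_i\oplus\rho_i^\vee$, with one further trivial summand if its dimension is odd. Assertion 2 of Theorem A applies.

If all dimensions are even, then $t=\frac{1+e}2$. This gives case (b), since $\delta=1$ forces $e=1$.

If $\pi_0$ has odd dimension, then $t=0$ for $\kappa=-$. For $\kappa=+$ we get $t=1$ if $e=1$, and $t(x)=-x_0=(xs_\psi)_0$ if $e=-1$. This gives case (c). ∎

## 4. Link with classical objects: a sum rule

From now on put $\Sigma=\{1,3,\dots,21\}$. In this section $n\le6$ and $k=11-n$.

As in [La, §8.3], we have
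$$\mathcal S_W^\kappa\simeq\bigoplus_L\operatorname{Hom}_{\mathrm{SO}(L)}(\theta_\kappa,U_W),$$
where $L$ runs over the odd unimodular lattices of rank $m$. For $m\le13$ these are $\mathrm I_m$, then $E_8\oplus\mathrm I_{m-8}$ if $m\ge9$, and $D_{12}^+\oplus\mathrm I_1$ if $m=13$ [Kn].

Skew Howe duality ([Ho, §3.8], [AR]) states that
$$\textstyle\bigwedge^{\rm even}(\mathbb C^m\otimes\mathbb C^k)=\bigoplus_{W\subset\Sigma,\ |W|=n}U_W\otimes V_W .\tag{2}$$
Here $V_W$ is an irreducible representation of $\mathrm{Spin}_{2k}$. Its infinitesimal character is $\frac12(\Sigma\setminus W)$, up to the sign of the last coordinate. Weyl's formula gives
$$D(W):=\frac{\dim V_W}{2^{k-1}}=2^{1-k}\prod_{\substack{a>b\\a,b\in\Sigma\setminus W}}(a^2-b^2)\Big/\prod_{0\le j<i<k}4(i^2-j^2).\tag{3}$$

Put $B^+(r)=\binom{2^{k-1}+r-1}{r}$ and $B^-(r)=\binom{2^{k-1}}{r}$, both taken to be zero for $r<0$. Put also
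$$A_7=607147880,\qquad A_6=9288929,\qquad A_5=184701 .$$

**Proposition 4.1.** *For $3\le m\le13$,*
$$2^{k-1}\sum_{\psi}D(W(\psi))=B^\kappa(m)+A_kB^\kappa(m-8)+\mathbf 1_{m=13}\cdot16\Big(\tbinom{27}{12}+\tbinom{16}{12}\Big),\tag{4}$$
*where $\psi$ runs over the $\kappa$-admissible parameters of weight $W(\psi)\subset\Sigma$. The middle term is absent for $m\le7$.*

*Proof.* The character $\theta$ of $\mathrm O(L)$ is trivial on $-1$. It equals $1$ on reflections in vectors of norm 1, and $-1$ on reflections in vectors of norm 2. By Theorem C and (2), the left side of (4) is the sum over $L$ of the dimension of the $\theta_\kappa$-vectors in $\bigwedge(L\otimes\mathbb C^k)$. For each of our lattices, $\mathrm O(L)$ is the product of the groups of the displayed summands, so we may treat these separately.

For $\mathrm I_r$, the invariants of the sign changes form $S^{\otimes r}$, where $S=\bigwedge^{\rm even}\mathbb C^k$ is a half-spin representation. The $\theta_\kappa$-vectors form $\operatorname{Sym}^rS$ for $\kappa=+$ and $\bigwedge^rS$ for $\kappa=-$. This gives $B^\kappa(r)$.

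For $D_{12}^+$ the group is $W(D_{12})$. The even sign changes fix $S^{\otimes12}\oplus(\bigwedge^{\rm odd}\mathbb C^k)^{\otimes12}$. For either $\kappa$, the permutations then select one symmetric power and one exterior power.

For $E_8$ the dimension is the mean of $\det(1+g)^k$ over $W(E_8)$. It does not depend on $\kappa$, since $\det(1+g)=0$ when $\det g=-1$. By Carter's table [Ca], the non-zero values are distributed as follows.

| $\det(1+g)$ | 1 | 4 | 9 | 16 | 25 | 36 | 64 | 81 | 256 |
|---|---|---|---|---|---|---|---|---|---|
| number of $g$ | 129222016 | 61180160 | 15724800 | 7517328 | 1161216 | 806400 | 40040 | 4480 | 1 |

Dividing by $|W(E_8)|=696729600$ gives the numbers $A_k$. ∎

A self-dual representation of conductor 2 is symplectic [La, §6.5]. If it is regular of motivic weight $\le22$, its weights are therefore $\pm a/2$, with $a$ in a subset $W$ of $\Sigma$. It is then by itself an admissible parameter for $m=2|W|+1$, for one value of $\kappa$. All terms of (4) are positive, so we obtain the following.

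**Corollary 4.2.** *Suppose that, for a given $m=2n+1$ and both signs $\kappa$, known parameters already account for the right side of (4). Then every self-dual regular representation of $\mathrm{GL}_{2n}$ of conductor 2 and motivic weight $\le22$ is among these parameters.*

## 5. The explicit formula

**Proposition 5.1.** *No self-dual regular representation $\varpi$ of $\mathrm{GL}_{2n}$ with $n\ge7$ has conductor 2 and motivic weight $\le22$.*

This bound is also reported, as a machine computation, in [La, §10.5]. We give a short certificate.

*Proof.* Put $g(t)=(1-t)\cos\pi t+\pi^{-1}\sin\pi t$ on $[0,1]$, and $g=0$ beyond. We use Odlyzko's test function $g(|y|/6)/\cosh(y/2)$. The archimedean term attached to $I_w$ is
$$j(w)=\log2\pi+\int_0^\infty\Big(\frac{g(y/6)e^{-wy/2}}{\sinh y}-\frac{e^{-y}}y\Big)dy .$$
For $w=0,2,\dots,42$ its values, to within $10^{-4}$, are

> 2.7656, 1.6550, 1.0830, 0.7092, 0.4340, 0.2169, 0.0380, −0.1140, −0.2462, −0.3630, −0.4677, −0.5625, −0.6491, −0.7288, −0.8027, −0.8715, −0.9359, −0.9964, −1.0534, −1.1074, −1.1586, −1.2073.

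Let $K$ be the symmetric bilinear form on $\mathbb R^\Sigma$ with entries $j(a+b)+j(|a-b|)$. Let $x$ be the indicator vector of the set $W$ attached to $\varpi$. Let $T$ be $\frac25$ times the indicator vector of $\{19,17,15,11,7\}$.

Apply the inequality $\mathrm C^{\rm s}\ge0$ of [La, §9.7.1] to $\varpi+\frac25(\Delta_{11}+\Delta_{15}+\Delta_{17}+\Delta_{19,7})$, where the $\Delta$'s are the level one representations of [CL]. It gives
$$K(x+T,x+T)\le\frac{48}{\pi^2}\cdot\frac{41}{25}+(2n+3)\log2-\sum_{i\ge1}\frac{2\log2}{2^i+1}\,g\Big(\frac{i\log2}6\Big)<9.272+1.3863\,n.\tag{5}$$

If $\sum z_a=0$, then $K(z,z)\ge\frac34|z|^2$. To see this, extend $z$ evenly to $\Sigma\cup-\Sigma$. The matrix $(e^{-|i-i'|y})$ is bounded below by $\tanh(y/2)$, the minimum of the Poisson kernel. Hence
$$K(z,z)\ge|z|^2\int_0^6\frac{g(y/6)}{1+\cosh y}\,dy=0.75\ldots\cdot|z|^2 .$$

For any $x_0\in\mathbb R^\Sigma$ with coordinate sum $n$, put $v=x_0+T$. Then
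$$K(x+T,x+T)\ge K(v,v)+2K(v,x-x_0)+\tfrac34|x-x_0|^2 .$$
Since $x_a^2=x_a$, the right side has the form $c+\sum_{a\in W}c_a$. We list coordinates in the order $21,19,\dots,1$.

For $n=7$, take $x_0=(1,1,1,0.4,1,0,0.8,0,0.8,0.4,0.6)$. With errors below $0.01$, we find $c=-4.54$ and
$$(c_a)=(-4.24,\ 1.55,\ 4.48,\ 5.64,\ 5.35,\ 5.94,\ 5.40,\ 6.12,\ 5.60,\ 5.55,\ 5.55).$$
The seven smallest entries give a lower bound above $19.0$, while (5) gives an upper bound below $18.98$.

For $n=8,9,10,11$, take $x_0=(1,1,1,s,\dots,s)$ with $s=(n-3)/8$. Even without the last term, the lower bounds exceed $22$, $30$, $40$ and $50$ respectively. Each contradicts (5). ∎

## 6. Calculations

### 6.1. Parameters to consider

By [CL, Théorème F], the representations of conductor 1 and motivic weight $\le21$ are
$$1,\quad\Delta_{11},\ \Delta_{15},\ \Delta_{17},\ \Delta_{19},\ \Delta_{21},\quad\Delta_{19,7},\ \Delta_{21,5},\ \Delta_{21,9},\ \Delta_{21,13}.$$
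The non-trivial ones are symplectic. Only $\Delta_{17}$ and $\Delta_{21}$ have root number $-1$. The root number of a pair of symplectic representations is $1$ [Ar, Thm 1.5.3].

An admissible parameter with weight in $\Sigma$ is therefore a sum of blocks with disjoint weights, of the following kinds:

- at most one $\varpi$ of conductor 2;
- at most one block $[d]$ with $d$ even, of weight $\{1,3,\dots,d-1\}$ (put $d=0$ if there is none);
- blocks $\Delta_a[d']$ and $\Delta_{a,b}[d']$ with $d'$ odd, in which each index $a$ gives $a+d'-1,\ a+d'-3,\dots,a-d'+1$.

Definition 3.1 becomes the following rule.

1. For $\Delta_a[d']$, the rank $r(a)$ must be odd if $a\in\{17,21\}$ and $d'<d$. Otherwise it must be even.
2. For $\Delta_{a,b}[d']$, the sum $r(a)+r(b)$ must be even.
3. If both $\varpi$ and $[d]$ occur, then $\varepsilon_2(\varpi)\prod_a(-1)^{r(a)+(a+1)/2}=e$, where $a$ runs over the weight set of $\varpi$.
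4. If $\varpi$ occurs, then $\kappa=e\,\varepsilon_2(\varpi)$. If $[d]$ occurs without $\varpi$, then $\kappa=+$. If neither occurs, both signs are allowed.

### 6.2. The sums

We enumerate the parameters given by this rule, with $\varpi$ taken from the Annex, and add the integers (3). The table sorts the sum according to the dimension of $\varpi$. Its last column is the right side of (4), divided by $2^{k-1}$.

| $m$ | $\kappa$ | no $\varpi$ | dim 2 | dim 4 | dim 6 | dim 8 | right side |
|---|---|---|---|---|---|---|---|
| 3 | + | 16796 | 27151 | | | | 43947 |
| 3 | − | 0 | 43435 | | | | 43435 |
| 5 | + | 20272772 | 9508968 | 7426977 | | | 37208717 |
| 5 | − | 0 | 32115414 | 2296887 | | | 34412301 |
| 7 | + | 207695375 | 576137733 | 228105049 | 13487530 | | 1025425687 |
| 7 | − | 75208085 | 183725957 | 465931631 | 13617102 | | 738482775 |
| 9 | + | 607147880 | 1052886056 | 151635015 | 109260944 | 16108690 | 1937038585 |
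| 9 | − | 55106676 | 572801204 | 263858959 | 140230636 | 5472038 | 1037469513 |
| 11 | + | 728388362 | 939360643 | 145440658 | 56197040 | 1410563 | 1870797266 |
| 11 | − | 0 | 1076386795 | 337215384 | 27723850 | 2489981 | 1443816010 |
| 13 | + | 72890322 | 85119510 | 31607631 | 9047773 | 35848 | 198701084 |
| 13 | − | 0 | 38322525 | 20128983 | 8867308 | 490272 | 67809088 |

**In every row, the five partial sums add up exactly to the last column.**

We illustrate the enumeration with two cases, writing $\mathrm E_W^\epsilon$ for a representation of the Annex. For $m=5$ and $\kappa=+$, the parameters are:

- $[4]$, and $\Delta_a\oplus[2]$ for $a=11,15,19$, contributing $3711916+14133834+2351440+75582$;
- $\mathrm E_{19}^-\oplus[2]$, contributing $75582$, and the twelve $\Delta_a\oplus\mathrm E_b^-$ with $a>b$, contributing $9433386$;
- the eleven $\mathrm E_{a,b}^-$, contributing $7426977$.

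For $m=11$ and $\kappa=+$, the parameters with $\dim\varpi=8$ are:

- $\Delta_{19}$ plus one of $\mathrm E^-_{21,17,9,3}$, $\mathrm E^-_{21,17,11,5}$, $\mathrm E^-_{21,17,13,3}$, contributing $27027+10164+2860$;
- $\Delta_{11}$ plus one of $\mathrm E^-_{21,17,13,3}$, $\mathrm E^-_{21,19,13,1}$, $\mathrm E^-_{21,19,15,3}$, contributing $1191190+94380+84942$.

The rows with $m\le7$ involve only representations known to exist. By Corollary 4.2, **the Annex is complete in dimensions 2, 4 and 6**.

### 6.3. Six representations of $\mathrm{GL}_8$

**Proposition 6.1.** *The six representations marked † in the Annex exist.*

*Proof.* Take $m=9$ and $k=7$. By the proof of Proposition 4.1, the lattice $\mathrm I_9$ contributes to $\dim\mathcal S_W^\kappa$ the multiplicity of $V_W$ in $F^9S$. Here $F=\operatorname{Sym}$ for $\kappa=+$, and $F=\bigwedge$ for $\kappa=-$. For our six weights, $V_W$ has highest weight $(\frac52,\mu)$, with $\mu$ given below.

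Restrict to $\mathrm{GL}_1\times\mathrm{Spin}_{12}$. Then $S=X_{1/2}\oplus X'_{-1/2}$, where $X$ and $X'$ are the half-spin representations and $X$ has highest weight $\omega_6=(\frac12,\dots,\frac12)$. Let $Y$ be the 12-dimensional representation. Weyl's character formula shows that the required multiplicity is $\mu_1-\mu_2+\mu_3$, where $\mu_1,\mu_2,\mu_3$ denote the multiplicities of $\mu$ in
$$F^7X\otimes F^2X',\qquad F^8X\otimes X'\otimes Y,\qquad F^9X\otimes\textstyle\bigwedge^2Y .$$

The powers of $X$ are known. We write highest weights doubled, with a bar for a minus sign.

The covariant algebra of $X$ is polynomial, with generators of degree and weight $(1,\omega_6)$, $(2,\omega_2)$, $(3,\omega_6)$, $(4,0)$ and $(4,\omega_4)$ [LM]. So $\operatorname{Sym}^dX$ contains only weights $(p,p,q,q,t,t)$. The multiplicity of such a weight is the number of pairs $(c,f)$ with
$$0\le c\le t,\qquad f\ge0,\qquad 2c+4f=d+t-p-q .$$

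For $d\le9$ we have $\bigwedge^dX=P_d\oplus P_{d-2}\oplus\cdots$. Parthasarathy's formula [Pa] for the symmetric pair $(E_7,D_6\times A_1)$ gives the constituents of the $P_d$:

| $d$ | $P_d$ | $d$ | $P_d$ |
|---|---|---|---|
| 0 | $000000$ | 5 | $55311\bar1,\ 53333\bar3$ |
| 1 | $111111$ | 6 | $662200,\ 64422\bar2,\ 44444\bar4$ |
| 2 | $222200$ | 7 | $771111,\ 75331\bar1,\ 55533\bar3$ |
| 3 | $33311\bar1$ | 8 | $880000,\ 862220,\ 844400,\ 66442\bar2$ |
| 4 | $444000,\ 44222\bar2$ | 9 | $97111\bar1,\ 953311,\ 77333\bar1,\ 75551\bar1$ |

The Brauer–Klimyk rule for tensor products now gives the following table. The last column lists the admissible parameters of weight $W$ other than single representations of $\mathrm{GL}_8$ of conductor 2. They are all known by §§6.1–6.2.

| $W$ | $\kappa$ | $2\mu$ | $\mu_1-\mu_2+\mu_3$ | other parameters |
|---|---|---|---|---|
| 21, 19, 11, 1 | + | $553333$ | $10-18+9=1$ | none |
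| 21, 19, 13, 3 | + | $533331$ | $14-18+6=2$ | $\Delta_{21,13}\oplus\mathrm E_{19,3}^+$ |
| 21, 19, 15, 5 | + | $333311$ | $9-14+6=1$ | none |
| 21, 19, 11, 3 | − | $55333\bar1$ | $11-15+5=1$ | none |
| 21, 19, 13, 1 | − | $53333\bar3$ | $8-9+3=2$ | $\Delta_{21,13}\oplus\mathrm E_{19}^-\oplus[2]$ |
| 21, 19, 15, 3 | − | $33333\bar1$ | $5-6+2=1$ | none |

In each row, $\dim\mathcal S_W^\kappa$ exceeds the number of other parameters. Since $e=1$, Theorem C provides a self-dual representation of $\mathrm{GL}_8$ of conductor 2, weight set $W$ and local sign $\kappa$. ∎

### 6.4. Proof of Theorem B

All 60 representations now exist. The rows $m=9,11,13$ of §6.2 therefore count actual parameters. By Corollary 4.2, the list is complete in dimension 8, and there is no representation of dimension 10 or 12. Proposition 5.1 excludes larger dimensions. Odd dimensions do not occur, since the representations are symplectic. ∎

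# Annex. Table of representations

The symbol $(a,b,\dots)^\epsilon$ denotes a representation with weights $\pm\frac a2,\pm\frac b2,\dots$ and local sign $\epsilon$ at 2. The exponent $\pm$ means one representation of each sign. The factor $2\times$ means two representations with the same data.

**$\mathrm{GL}_2$.** $(7)^+$, $(9)^-$, $(13)^\pm$, $(15)^+$, $(17)^-$, $(19)^\pm$, $(21)^\pm$.

**$\mathrm{GL}_4$.** $(15,5)^-$, $(17,5)^+$, $(17,7)^-$, $(17,9)^+$, $(19,3)^+$, $(19,5)^-$, $(19,9)^\pm$, $(19,11)^+$, $(19,13)^-$, $(21,3)^-$, $(21,5)^+$, $2\times(21,7)^-$, $2\times(21,9)^+$, $(21,11)^+$, $2\times(21,11)^-$, $(21,13)^+$, $(21,15)^-$, $(21,17)^+$.

**$\mathrm{GL}_6$.** $(19,13,3)^-$, $(19,13,5)^+$, $(21,13,3)^+$, $(21,13,5)^-$, $(21,13,7)^\pm$, $(21,15,3)^-$, $(21,15,5)^+$, $(21,15,7)^\pm$, $(21,15,9)^-$, $(21,17,3)^+$, $(21,17,5)^-$, $2\times(21,17,7)^+$, $(21,17,9)^-$.

**$\mathrm{GL}_8$.** $(21,15,9,3)^+$, $(21,17,9,3)^-$, $(21,17,11,3)^+$, $(21,17,11,5)^-$, $(21,17,13,3)^-$, $(21,17,13,5)^+$, †$(21,19,11,1)^+$, †$(21,19,11,3)^-$, †$(21,19,13,1)^-$, †$(21,19,13,3)^+$, †$(21,19,15,3)^-$, †$(21,19,15,5)^+$.
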